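\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\ecc}{\mathtt{cc}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cl}{\operatorname{cl}}

\title{Optimal Triangulations Parameterized by Edge Clique Cover:\\ Faster Than Listing Potential Maximal Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korhonen showed that a graph whose edges can be covered by $\ecc$ cliques has at most $3^{\ecc}$ potential maximal cliques, and that they can be listed in $O^*(3^{\ecc})$ time without knowing the cover. This solves treewidth, minimum fill-in, and feedback vertex set in $O^*(3^{\ecc})$ time. The combinatorial bound is tight, and the faster algorithms known for treewidth and minimum fill-in need the cover as input.

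We improve all three running times when only the graph is given. Treewidth and minimum fill-in can be computed by a zero-error randomized algorithm in $O^*(2.983^{\ecc})$ expected time. Feedback vertex set, and every problem of finding a largest induced subgraph of bounded treewidth with a CMSO property, can be solved deterministically in $O^*((2+\varepsilon)^{\ecc})$ time for every $\varepsilon>0$. We also prove that a base below $2$ for treewidth, even with the cover given, would yield an exponential speedup for CNF-SAT with clauses of unbounded width.
\end{abstract}

\section{Introduction}
A \emph{triangulation} of a graph $G$ is a chordal graph obtained from $G$ by adding edges. Treewidth asks for a triangulation with a small clique number, and minimum fill-in for one with few added edges. Both can be solved by dynamic programming over the \emph{potential maximal cliques} (PMCs) of $G$, which are the maximal cliques of its minimal triangulations~\cite{BT,FKTV}. The same method finds optimal induced subgraphs of bounded treewidth~\cite{FTV}.

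An \emph{edge clique cover} is a family of cliques such that every edge lies in one of them. We write $\ecc$ for the smallest size of such a family, and $O^*(\cdot)$ hides factors polynomial in the input size. Korhonen~\cite{Kor} proved that there are at most $3^{\ecc}$ PMCs and listed them in $O^*(3^{\ecc})$ time. His bound is tight up to a constant factor, so no algorithm that inspects every PMC can have a smaller base. In this article we obtain smaller bases by avoiding the PMCs.

\subsection{The Role of the Cover}
When a cover of size $\ecc'$ is supplied, fast subset convolution over its cliques computes treewidth and minimum fill-in in $O^*(2^{\ecc'})$ time~\cite{Kor}. One cannot simply compute a minimum cover first. Edge clique cover is NP-hard already when the requested size is logarithmic in the number of vertices~\cite{CPP}, so no $O^*(2^{O(\ecc)})$ time algorithm finds it unless $\mathrm{P}=\mathrm{NP}$. In our algorithms a minimum cover appears only in the analysis.

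\subsection{Techniques}
We work with the \emph{closed} vertex sets, which are the complements of closed neighborhoods of sets. There are at most $2^{\ecc}$ of them. The expensive step in all of our problems is to combine two closed sets that do not touch, and there can be $3^{\ecc}$ such pairs.

For treewidth and minimum fill-in we show that almost every pair in a large family reveals a part of the cover. We record this part in an object called a \emph{frame}. One frame lets us process many pairs by a single convolution. A second moment argument shows that the frames of randomly drawn pairs miss few pairs. The missed pairs are closed under enlarging one side, so they can be listed without visiting the others.

For induced subgraphs we use a different idea. We would like to build the solution from pieces that meet few cliques of the cover, but we cannot recognize such pieces. Among $h$ pieces that pairwise do not touch, however, one meets at most $\ecc/h$ cliques. Adding $h$ such pieces at a time, for as long as possible, produces a small family that serves the same purpose.

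\subsection{Contributions}
\paragraph{Triangulation problems.}
Our main result shows that treewidth and minimum fill-in are easier than listing PMCs.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given only a graph $G$, computes its treewidth and its minimum fill-in. It is always correct, and its expected running time is $O^*(2.983^{\ecc})$.
\end{theorem}

\paragraph{Induced subgraphs.}
For the third family of applications in~\cite{Kor} the gain is larger. The problem is defined in Section~\ref{sec:defs}. Its special cases include feedback vertex set and longest induced path.

\begin{theorem}\label{thm:cmso}
Fix an integer $t$, a CMSO formula $\phi$, and $\varepsilon>0$. Given only a connected graph $G$, the maximum induced subgraph problem for $t$ and $\phi$ can be solved deterministically in $O^*((2+\varepsilon)^{\ecc})$ time.
\end{theorem}

\paragraph{Lower bound.}
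Korhonen asked for faster algorithms or conditional lower bounds for the individual problems. We show that his $O^*(2^{\ecc'})$ time algorithm for treewidth is conditionally optimal.

\begin{theorem}\label{thm:lower}
Suppose that for some $\varepsilon>0$ treewidth can be computed in $O^*((2-\varepsilon)^{\ecc'})$ time when an edge clique cover of size $\ecc'$ is given. Then for some $\varepsilon'>0$, CNF-SAT with $N$ variables and $m$ clauses can be solved in $(2-\varepsilon')^N m^{O(1)}$ time.
\end{theorem}

The natural target for treewidth without a cover is therefore $O^*(2^{\ecc})$. We do not reach it. Table~\ref{tab:res} compares the running times.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
Problem (no cover given) & Korhonen~\cite{Kor} & This article\\
\hline
Treewidth & $O^*(3^{\ecc})$ & $O^*(2.983^{\ecc})$, expected\\
Minimum fill-in & $O^*(3^{\ecc})$ & $O^*(2.983^{\ecc})$, expected\\
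Induced subgraph of bounded treewidth & $O^*(3^{\ecc})$ & $O^*((2+\varepsilon)^{\ecc})$\\
\hline
\end{tabular}
\caption{Running times parameterized by minimum edge clique cover.}\label{tab:res}
\end{table}

\subsection{Related Work}
We know of no earlier improvement on the bounds in Table~\ref{tab:res}. The exponential time hypothesis has recently been refuted; see~\cite{Gas}. Those algorithms concern constraints of bounded width. The hypothesis of~\cite{CDL} that excludes the conclusion of Theorem~\ref{thm:lower} concerns unbounded width and remains open~\cite{SH}.

Several of our ingredients are known. Describing vertex sets by the cliques they meet is the idea of~\cite{Kor}. Lattices of closed sets have been related to minimal separators in~\cite{BS}, and dynamic programming over unions of neighborhoods underlies boolean-width~\cite{BTV}. Our convolution combines ranked subset convolution~\cite{BHKK} with the lattice transform of~\cite{Zeta}. The rigid pairs of Section~\ref{sec:frames} are bisimplicial edges~\cite{GG}, and they resemble a reduction rule for edge clique cover~\cite{GGHN}. Sampling and then treating the missed cases directly is in the spirit of hitting set arguments for shortest paths~\cite{Zwick}. The lower bound uses the width reduction of Schuler~\cite{Sch} and the structure of optimal decompositions of line graphs of complete graphs~\cite{HW}.

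\subsection{Organization of the Article}
Section~\ref{sec:pre} contains the definitions. Section~\ref{sec:rec} reduces treewidth and minimum fill-in to a product of families of closed sets. Section~\ref{sec:frames} introduces frames, and Section~\ref{sec:alg} uses them to prove Theorem~\ref{thm:main}. Theorems~\ref{thm:cmso} and~\ref{thm:lower} are proved in Sections~\ref{sec:cmso} and~\ref{sec:lower}. Section~\ref{sec:con} lists open problems.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation on Graphs}
The input graph $G$ is simple and connected, and its vertex set $V$ has $n\ge2$ elements. For treewidth and minimum fill-in, the components of a disconnected graph can be treated separately. For $X\subseteq V$, the set $N[X]$ consists of $X$ and its neighbors, and $N(X)=N[X]\setminus X$. Two vertices \emph{touch} if they are equal or adjacent. Sets $X$ and $Y$ are \emph{anticomplete}, written $X\perp Y$, if no vertex of $X$ touches a vertex of $Y$.

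Let $X^\perp=V\setminus N[X]$ and $\cl(X)=X^{\perp\perp}$. A set is \emph{closed} if it has the form $X^\perp$, and $\LL$ is the family of closed sets. The following facts are immediate from the definitions.
\begin{itemize}
\item Intersections of closed sets are closed, and $\cl(X)$ is the smallest closed set containing $X$.
\item $N[\cl(X)]=N[X]$. Hence $X\perp Y$ if and only if $\cl(X)\perp\cl(Y)$.
\item For closed $A$ and $Y$, we have $A\subseteq Y$ if and only if $N[A]\subseteq N[Y]$.
\end{itemize}
Every closed set arises from $V$ by repeated steps $Y\mapsto Y\setminus N[v]$, so $\LL$ can be listed in $O^*(|\LL|)$ time. A \emph{closed pair} is an ordered pair $(A,B)$ of anticomplete closed sets.

\subsection{Definitions of the Problems}\label{sec:defs}
The \emph{treewidth} of $G$ is the least clique number of a triangulation, minus one. The \emph{minimum fill-in} is the least number of edges added in a triangulation. Recall that every triangulation has a tree decomposition whose bags are its maximal cliques. Conversely, turning the bags of a tree decomposition of $G$ into cliques gives a triangulation, and each of its cliques lies in a bag.

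Fix an integer $t$ and a formula $\phi$ of counting monadic second order logic (CMSO). The \emph{maximum induced subgraph problem}~\cite{FTV} asks for the largest $|X|$ over all $X\subseteq F\subseteq V$ such that $G[F]$ has treewidth at most $t$ and $(G[F],X)\models\phi$.

\subsection{Notation on Edge Clique Cover}
Throughout, $\W$ is an edge clique cover of $G$ with $k$ members. We allow repeated members, so $k$ can be any integer with $k\ge\ecc$. Let $\W[X]$ be the set of members of $\W$ that intersect $X$. For $y\subseteq\W$ let $V(y)=\{v\in V:\W[v]\subseteq y\}$. Then $X\perp Y$ if and only if $\W[X]\cap\W[Y]=\emptyset$, and so $X^\perp=V(\W\setminus\W[X])$.

\begin{lemma}\label{lem:closed}
Every closed set $A$ equals $V(\W[A])$. Hence there are at most $2^k$ closed sets and at most $3^k$ closed pairs.
\end{lemma}
\begin{proof}
We have $A=V(y)$ for some $y$. Then $\W[A]\subseteq y$, so $A\subseteq V(\W[A])\subseteq V(y)=A$. A closed pair is determined by the disjoint sets $\W[A]$ and $\W[B]$.
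\end{proof}

\subsection{Union Products}
We use the following result of Bj\"orklund et al. We include the short proof because we also need to construct the transform.

\begin{proposition}[\cite{Zeta}]\label{pro:zeta}
Let $\MM$ be the family of all unions, including $\emptyset$, of polynomially many given subsets of a universe of polynomial size. Let $f,f'\colon\MM\to\mathbb{Z}$ have values of polynomial bit length. The family $\MM$ and the functions
\[
\hat f(Z)=\sum_{X\subseteq Z}f(X)\qquad\text{and}\qquad (f\cup f')(Z)=\sum_{X\cup X'=Z}f(X)f'(X')
\]
on $\MM$ can be computed in $O^*(|\MM|)$ time.
\end{proposition}
\begin{proof}
List $\MM$ by adding one given set at a time. Let the universe be $\{1,\dots,u\}$. Let $f_j(Z)$ be the sum of $f(X)$ over the $X\subseteq Z$ that agree with $Z$ on the elements larger than $j$. Thus $f_0=f$ and $f_u=\hat f$.

Let $Z'$ be the union of the given sets contained in $Z\setminus\{j\}$. If $j\in Z$ and $Z'$ agrees with $Z$ above $j$, then $f_j(Z)=f_{j-1}(Z)+f_{j-1}(Z')$. Otherwise $f_j(Z)=f_{j-1}(Z)$. Since $f_j(Z')=f_{j-1}(Z')$, each step can be undone in the same time. Finally, the transform of $f\cup f'$ is the pointwise product of the transforms of $f$ and $f'$.
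\end{proof}

\section{Triangulations in Terms of Closed Sets}\label{sec:rec}
In this section we give recurrences for treewidth and minimum fill-in that do not mention the cover. We first arrange the cliques of $\W$ along a triangulation.

\begin{lemma}\label{lem:tree}
For every triangulation $H$ of $G$ there is a rooted binary tree with leaf set $\W$ and the following property. If the children of a node have leaf sets $y_1$ and $y_2$, and $y_3=\W\setminus(y_1\cup y_2)$, then the vertices $v$ for which $\W[v]$ meets at least two of $y_1,y_2,y_3$ form a clique of $H$.
\end{lemma}
\begin{proof}
Take a rooted tree decomposition of $H$ whose bags are cliques. For each $W\in\W$, attach a new leaf with bag $W$ to a bag containing $W$. Duplicate bags until each node has at most two children. Delete the subtrees without new leaves and suppress the nodes with one child. A vertex that occurs in two directions from a node belongs to its bag.
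\end{proof}

Set $t(\emptyset)=e(\emptyset)=0$. For a nonempty closed set $Y$, define
\begin{align*}
t(Y)&=\min\ \max\{t(A),\,t(B),\,|\Omega|\},\\
e(Y)&=\min\ \Big(e(A)+e(B)+\tbinom{|\Omega|}{2}-\tbinom{|N(Y)|}{2}\Big).
\end{align*}
Both minima range over closed pairs $(A,B)$ with $A,B\subsetneq Y$, and $\Omega=N[Y]\setminus(A\cup B)$. The difference of binomial coefficients counts the two-element subsets of $\Omega$ that meet $Y$.

\begin{lemma}\label{lem:rec}
The treewidth of $G$ is $t(V)-1$, and its minimum fill-in is $e(V)-|E(G)|$.
\end{lemma}
\begin{proof}
A choice of pairs in the recurrence yields a tree decomposition of $G[N[Y]]$ with $N(Y)$ in the root bag. Indeed, take $\Omega$ as the root bag and attach the decompositions for $A$ and $B$, using $N(A),N(B)\subseteq\Omega$. Optimal choices for $t$ give bags of size at most $t(Y)$. Two vertices outside $A\cup B$ that share a bag both lie in $\Omega$. By induction, optimal choices for $e$ therefore give at most $e(Y)$ two-element sets that meet $Y$ and lie in a bag. For $Y=V$ this shows that both expressions are upper bounds.

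Conversely, let $H$ be a triangulation and take the tree of Lemma~\ref{lem:tree}. For a node $x$ with leaf set $y$ let $Y_x=\cl(V(y))$. These sets grow towards the root, whose set is $V$, and the sets of incomparable nodes are anticomplete. Let $\Omega_x$ be $N[Y_x]$ minus the sets of the children of $x$.

Every vertex of $N[Y_x]=N[V(y)]$ lies in a member of $y$. So if $x$ is a leaf, $\Omega_x$ is a clique of $G$. Otherwise, for $v\in\Omega_x$ the set $\W[v]$ meets $y_1\cup y_2$ and is contained in neither $y_1$ nor $y_2$. In both cases $\Omega_x$ is a clique of $H$.

Apply the recurrence along the tree, with $A=B=\emptyset$ at the leaves. Skip the nodes whose set is empty or equals that of a child. It follows that $t(V)$ is at most the clique number of $H$. It also follows that $e(V)$ is at most the sum over $x$ of the number of two-element subsets of $\Omega_x$ meeting $Y_x$.

These subsets are edges of $H$, and none is counted twice. Indeed, a subset counted at $x'$ has a vertex in $Y_{x'}$. This vertex is outside $\Omega_x$ when $x$ is a proper ancestor of $x'$ or is incomparable to it. Hence $e(V)\le|E(H)|$.
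\end{proof}

For $\mathcal A,\mathcal B\subseteq\LL$ define the \emph{product}
\[
\mathcal A*\mathcal B=\{\cl(A\cup B): A\in\mathcal A,\ B\in\mathcal B,\ A\perp B\}.
\]

\begin{lemma}\label{lem:reduce}
Treewidth and minimum fill-in can be computed with $n^{O(1)}$ products and $O^*(|\LL|)$ further time.
\end{lemma}
\begin{proof}
We compute the values of the closed sets of size $s$ for $s=1,\dots,n$. Group the smaller closed sets by size and value. This gives polynomially many groups. Since $|\Omega|=|N[Y]|-|A|-|B|$, the term of $(A,B)$ in the recurrence depends only on $Y$ and on the groups $\mathcal A$ and $\mathcal B$ of $A$ and $B$. The term is available for $Y$ exactly when $Y$ contains a member of $\mathcal A*\mathcal B$. All such $Y$ are found from the product by a search along the steps $Y\mapsto\cl(Y\cup\{v\})$.
\end{proof}

\section{Frames}\label{sec:frames}
We now define the objects that stand in for the cover. Let $(P,R)$ be a closed pair. A pair of vertices $(v,v')\in R^\perp\times P^\perp$ is \emph{rigid} if $v$ touches $v'$ and every vertex of $N[v']\cap R^\perp$ touches every vertex of $N[v]\cap P^\perp$.

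\begin{definition}
A \emph{frame} of \emph{order} $m$ consists of a closed pair $(P,R)$ and rigid pairs $(v_1,v'_1),\dots,(v_m,v'_m)$ such that $v_i$ touches $v'_j$ only if $i=j$. It \emph{extends} a closed pair $(A,B)$ if $A\subseteq P$ and $B\subseteq R$.
\end{definition}

For each closed pair $\pi=(A,B)$, let $\Phi(\pi)$ be a frame of maximum order $m(\pi)$ extending $\pi$, with ties broken deterministically. The \emph{gap} and the \emph{defect} of $\pi$ are
\[
g(\pi)=k-|\W[A]|-|\W[B]|,\qquad \delta(\pi)=g(\pi)-m(\pi).
\]
The algorithm knows neither of these two numbers, but it can find the frame.

\begin{lemma}\label{lem:find}
The frame $\Phi(\pi)$ can be computed in time polynomial per closed pair $(P,R)$ with $A\subseteq P$ and $B\subseteq R$. There are at most $3^{g(\pi)}$ such pairs.
\end{lemma}
\begin{proof}
The count follows from Lemma~\ref{lem:closed}. The pairs are listed by repeatedly adding a vertex to one side and taking the closure. Fix $(P,R)$. For rigid pairs write $(v,v')\preceq(w,w')$ if $v$ touches $w'$. This relation is reflexive. It is also transitive: if $v$ touches $w'$ and $w$ touches $x'$, then $v$ touches $x'$ because $(w,w')$ is rigid. The frames on $(P,R)$ are the antichains of this preorder. A largest antichain is found by bipartite matching.
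\end{proof}

\subsection{Most Pairs Have Small Defect}
If many cliques in the gap cannot be recovered, then many pairs of subsets of $\W$ describe the same closed pair. This limits the number of pairs with large defect.

\begin{lemma}\label{lem:count}
For every $z>0$, the number of closed pairs with gap $g$ and defect $\delta$ is at most
\[
(2+z)^k\,z^{-g}\,(1+1/z)^{-\delta/2}.
\]
\end{lemma}
\begin{proof}
Let $\pi=(A,B)$ be such a pair. Put $a=\W[A]$, $b=\W[B]$, and $d=\W\setminus(a\cup b)$. Choose disjoint $S,S'\subseteq d$ with $V(a\cup S)=A$ and $V(b\cup S')=B$, so that $\sigma=|S|+|S'|$ is largest. We first show that $\delta\le2\sigma$.

Let $J=d\setminus(S\cup S')$. By maximality, each $W\in J$ contains vertices $v_W$ and $v'_W$ with
\[
\W[v_W]\subseteq a\cup S\cup\{W\},\qquad \W[v'_W]\subseteq b\cup S'\cup\{W\}.
\]
For each member of $S$ that occurs in some $\W[v_W]$, pick one such $W$. Let $J_1$ be the set of picked cliques. For each member of $S'$ that occurs in some $\W[v'_W]$ with $W\in J\setminus J_1$, pick one such $W$, and let $J_2$ be the set of these. Then $I=J\setminus(J_1\cup J_2)$ has at least $g-2\sigma$ members.

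Let $P_0=A\cup\{v_W:W\in J_1\}$ and $R_0=B\cup\{v'_W:W\in J_2\}$, and put $p=\W[P_0]$ and $r=\W[R_0]$. The sets $p$, $r$, and $I$ are pairwise disjoint. So $P=\cl(P_0)$ and $R=\cl(R_0)$ form a closed pair, with $P^\perp=V(\W\setminus p)$ and $R^\perp=V(\W\setminus r)$. For $W\in I$ we have
\[
\W[v_W]\subseteq p\cup\{W\},\qquad \W[v'_W]\subseteq r\cup\{W\}.
\]
Hence $v_W\in R^\perp$ and $v'_W\in P^\perp$. Both $N[v'_W]\cap R^\perp$ and $N[v_W]\cap P^\perp$ lie in the clique $W$, so $(v_W,v'_W)$ is rigid. Also $v_W$ does not touch $v'_{W'}$ for distinct $W,W'\in I$. We have a frame of order $|I|$ extending $\pi$, so $\delta\le2\sigma$.

Now give each ordered pair $(a',b')$ of disjoint subsets of $\W$ the weight $z^{k-|a'|-|b'|}$. The total weight is $(2+z)^k$. The pairs $(a\cup T,b\cup T')$ with $T\subseteq S$ and $T'\subseteq S'$ have total weight $z^g(1+1/z)^\sigma\ge z^g(1+1/z)^{\delta/2}$. Each of them determines $\pi$, because $A=V(a\cup T)$ and $B=V(b\cup T')$. Summing over $\pi$ proves the bound.
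\end{proof}

\subsection{Convolution in a Frame}
Fix a frame of order $m$. For $X\subseteq V$ define the label sets
\[
\lambda(X)=\{i: v'_i\in N[X]\},\qquad \lambda'(X)=\{i: v_i\in N[X]\}.
\]
Let $U=R^\perp$. Let $U'$ be the set of $w\in P^\perp$ such that $\lambda(u)\cap\lambda'(w)\ne\emptyset$ for every $u\in U$ that touches $w$. The frame \emph{covers} a closed pair $(A,B)$ if $A\subseteq U$ and $B\subseteq U'$.

Regard labels as new elements, distinct from the vertices. Let $\MM$ be the family of all unions of the sets $N[u]\cup\lambda(u)$ for $u\in U$ and $N[w]\cup\lambda'(w)$ for $w\in U'$. We call $|\MM|$ the \emph{cost} of the frame.

\begin{lemma}\label{lem:conv}
Given a frame and $\mathcal A,\mathcal B\subseteq\LL$, the members of $\mathcal A*\mathcal B$ that arise from covered pairs can be computed in $O^*(|\LL|+|\MM|)$ time.
\end{lemma}
\begin{proof}
For $A\subseteq U$ and $B\subseteq U'$, we have $A\perp B$ if and only if $\lambda(A)\cap\lambda'(B)=\emptyset$. Indeed, a common label gives touching vertices by rigidity, and touching vertices have a common label by the definition of $U'$.

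For $0\le\alpha\le m$, let $f_\alpha$ be the indicator function of the sets $N[A]\cup\lambda(A)$ with $A\in\mathcal A$, $A\subseteq U$, and $|\lambda(A)|=\alpha$. Define $f'_\beta$ in the same way from $\mathcal B$, $U'$, and $\lambda'$. Compute every $f_\alpha\cup f'_\beta$ by Proposition~\ref{pro:zeta}. Its nonzero entries $Z$ with exactly $\alpha+\beta$ labels are those coming from anticomplete $A$ and $B$. For such an entry $Z\cap V=N[A\cup B]$, which determines $\cl(A\cup B)$.
\end{proof}

To describe which pairs are covered, we associate with a closed pair $\pi=(A,B)$ the subcube
\[
Q(\pi)=\{y\subseteq\W:\ \W[A]\subseteq y,\ y\cap\W[B]=\emptyset\}
\]
of dimension $g(\pi)$. The next lemma uses a simple point: since the order of $\Phi(\pi)$ almost exhausts the gap, its labels must nearly be cliques of $\W$.

\begin{lemma}\label{lem:cube}
The frame $\Phi(\pi)$ has cost at most $2^{k+\delta(\pi)}$. Moreover, there is a set $Q'(\pi)\subseteq Q(\pi)$ of size $2^{g(\pi)-\delta(\pi)}$ such that $\Phi(\pi)$ covers every closed pair $\pi'$ with $Q(\pi')\cap Q'(\pi)\ne\emptyset$.
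\end{lemma}
\begin{proof}
Let $p=\W[P]$ and $r=\W[R]$. Choose $W_i\in\W$ containing $v_i$ and $v'_i$. Since $v_i\in R^\perp$ and $v'_i\in P^\perp$, we have $W_i\notin p\cup r$. For $j\neq i$, the clique $W_i$ contains neither $v_j$ nor $v'_j$. So $I=\{W_1,\dots,W_m\}$ has $m$ members, and $o=\W\setminus(p\cup r\cup I)$ has at most $\delta(\pi)$ members.

A member of $\MM$ has the form $N[X\cup X']\cup\lambda(X)\cup\lambda'(X')$ with $X\subseteq U$ and $X'\subseteq U'$. Put $x=\W[X]$ and $x'=\W[X']$. The set $N[X\cup X']$ is the union of the cliques in $x\cup x'$. Since $x$ avoids $r$ and $x'$ avoids $p$, the label $i$ is present if and only if
\[
W_i\in x\cup x',\quad\text{or}\quad x\cap o\cap\W[v'_i]\neq\emptyset,\quad\text{or}\quad x'\cap o\cap\W[v_i]\neq\emptyset.
\]
The member is thus determined by $(x\cup x')\setminus o$, $x\cap o$, and $x'\cap o$. This gives $|\MM|\le2^{k+|o|}$.

Let $Q'(\pi)=\{y: p\cup o\subseteq y\subseteq p\cup o\cup I\}$. It has $2^m$ members and is contained in $Q(\pi)$. Suppose it meets $Q(\pi')$, where $\pi'=(A',B')$. Then $\W[A']$ avoids $r$, so $A'\subseteq U$. Also $\W[B']\subseteq r\cup I$, so $B'\subseteq P^\perp$. If $u\in U$ touches $w\in B'$, then they share some $W_i$, and $i\in\lambda(u)\cap\lambda'(w)$. Hence $B'\subseteq U'$.
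\end{proof}

\section{Treewidth and Minimum Fill-In}\label{sec:alg}
Let $\tau=2.983$. For now, assume that the algorithm is given an integer $k\ge\ecc$. It begins with the following \emph{sampling phase}.

\begin{quote}
For each integer $j\ge0$ with $2^{k+j}\le\tau^k$, draw $\lceil\tau^k/2^{k+j}\rceil$ closed pairs independently and uniformly. For each drawn pair $\pi$, compute $\Phi(\pi)$ by Lemma~\ref{lem:find}, giving up if more than $2^k$ pairs $(P,R)$ appear. Keep the frame if its cost is at most $2^{k+j}$.
\end{quote}

To draw a pair, first compute for every $B\in\LL$ the number of closed subsets of $B^\perp$. This is Proposition~\ref{pro:zeta} applied to the family $\{N[X]:X\subseteq V\}$. Then choose $B$ with probability proportional to this number, and choose $A$ by scanning $\LL$. The test on the cost stops listing $\MM$ once the bound is exceeded. So the phase takes $O^*(\tau^k)$ time. It keeps $O^*((\tau/2)^k)$ frames, of total cost $O^*(\tau^k)$.

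Call a closed pair \emph{missed} if no kept frame covers it. We show that the missed pairs can be listed efficiently, and then that there are few of them.

\begin{lemma}\label{lem:list}
If $\mu$ pairs are missed, they can be listed in $O^*(\tau^k+\mu)$ time.
\end{lemma}
\begin{proof}
Fix $B\in\LL$. For every kept frame with $B\subseteq U'$, mark the closed set $U\cap B^\perp$. Over all $B$ this takes $O^*(\tau^k)$ time. Call a closed set $A\subseteq B^\perp$ missed if $(A,B)$ is missed, that is, if $A$ lies in no marked set. Then $A$ is missed if and only if it is unmarked and $\cl(A\cup\{v\})$ is missed for every $v\in B^\perp\setminus A$.

Every closed $A\subsetneq B^\perp$ is obtained from $B^\perp$ by removing the sets $N[v]$, $v\in A^\perp$, one at a time. So $A=A'\setminus N[v]$ for some vertex $v$ and some closed $A'$ with $A\subsetneq A'\subseteq B^\perp$. If $A$ is missed, then so is $A'$.

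We therefore process candidates in order of decreasing size, starting with $B^\perp$. Each candidate is tested by the criterion above, using the missed sets already found. Each missed set $A'$ generates its proper subsets of the form $A'\setminus N[v]$ as new candidates. This finds all missed sets, with at most $n$ candidates for each.
\end{proof}

\begin{lemma}\label{lem:few}
The expected number of missed pairs is $O^*(\tau^k)$.
\end{lemma}
\begin{proof}
Let $\KK$ be the class of closed pairs with gap $g$ and defect $\delta$. There are polynomially many classes, so it suffices to treat one, and we may assume $|\KK|>\tau^k$. Lemma~\ref{lem:count} with $z=2$ gives $\tau^k<4^k2^{-g}$, so $g<0.6k$ and $3^g\le2^k$. With $z=1$ it gives $2^\delta<(3/\tau)^{2k}$, so $2^{k+\delta}\le\tau^k$. Thus the round $j=\delta$ takes place. By Lemmas~\ref{lem:find} and~\ref{lem:cube}, it keeps the frame of every pair that it draws from $\KK$.

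For $\pi\in\KK$, let $\deg(\pi)$ be the number of $\pi'\in\KK$ with $Q(\pi)\cap Q'(\pi')\ne\emptyset$. Put
\[
\Delta=k\,(6/\tau)^k\,2^\delta,\qquad \FF=\{\pi\in\KK:\deg(\pi)<\Delta\}.
\]
A pair in $\KK\setminus\FF$ is covered by each draw of round $\delta$ with probability at least $\Delta/3^k$. So it is missed with probability at most $e^{-k}$. These pairs contribute at most $(3/e)^k$ to the expectation. It remains to bound $|\FF|$.

Each set $Q'(\pi)$ has $2^{g-\delta}$ of the $2^k$ subsets of $\W$ as members. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:low}
\sum_{\pi,\pi'\in\FF}|Q'(\pi)\cap Q'(\pi')|\ \ge\ |\FF|^2\,4^{g-\delta}\,2^{-k}.
\end{equation}
For an upper bound, fix $\pi\in\FF$. We claim that
\begin{equation}\label{eq:mom}
\sum_{\pi'\in\KK}|Q(\pi)\cap Q(\pi')|^2\ \le\ (4/3)^{k-g}\,10^g.
\end{equation}
The $Q(\pi')$ are distinct subcubes of dimension $g$. So the left side is at most $3^g$ times the sum of $3^{-\dim Q}\,|Q(\pi)\cap Q|^2$ over all subcubes $Q$. This sum factors over the $k$ coordinates. A coordinate fixed in $Q(\pi)$ contributes $1+\frac13$, and a free one contributes $1+1+\frac43$. This proves~\eqref{eq:mom}.

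For our fixed $\pi$, fewer than $\Delta$ terms of~\eqref{eq:low} are nonzero. By Cauchy--Schwarz and~\eqref{eq:mom}, their sum is at most $(\Delta\,(4/3)^{k-g}10^g)^{1/2}$. Summing over $\pi$ and comparing with~\eqref{eq:low} gives
\begin{equation}\label{eq:F}
|\FF|^2\ \le\ 4^k\,16^{\delta-g}\,\Delta\,(4/3)^{k-g}\,10^g\ =\ k\,(32/\tau)^k\,(15/32)^g\,32^{\delta}.
\end{equation}

Finally, Lemma~\ref{lem:count} with $z=12/13$ and $|\KK|>\tau^k$ give
\[
(12/13)^g\,(25/12)^{\delta/2}\ <\ \big(38/(13\tau)\big)^k=1.0205^{-k}.
\]
Raise this inequality to the power $\rho=9.45$. We have
\begin{align*}
\rho\ln(13/12)&<0.7565<\ln(32/15),\\
(\rho/2)\ln(25/12)&>3.467>\ln 32,\\
3\ln\tau+\rho\ln1.0205&>3.470>\ln32.
\end{align*}
The first two lines show that $(15/32)^g32^\delta\le1.0205^{-\rho k}$. With~\eqref{eq:F} and the third line, this yields $|\FF|^2\le k\,\tau^{2k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
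Run the sampling phase and list the missed pairs. A product $\mathcal A*\mathcal B$ is then computed by applying Lemma~\ref{lem:conv} to every kept frame and testing every missed pair directly. Lemma~\ref{lem:reduce} gives the treewidth and the minimum fill-in. The result is correct for every value of $k$ and every outcome of the sampling. If $k\ge\ecc$, then by Lemmas~\ref{lem:list} and~\ref{lem:few} the expected time is at most $T_k=\tau^k(n+k)^c$ for a constant $c$.

As $\ecc$ is unknown, we try $k=1,2,\dots$ and interrupt attempt $k$ after $4T_k$ steps. By Markov's inequality, each attempt with $k\ge\ecc$ finishes with probability at least $3/4$. Since $\tau<4$, the expected total time is $O^*(\tau^{\ecc})$.
\end{proof}

\section{Induced Subgraphs of Bounded Treewidth}\label{sec:cmso}
In this section $k=\ecc$, and $h\ge2$ is a constant to be chosen from $\varepsilon$. Let $\beta=\sum_{j\le k/h}\binom kj$. We have $\beta\le2^{H(1/h)k}$, where $H$ is the binary entropy. For $\CC\subseteq\LL$ write $\CC^+=\{\cl(C\cup C'):C,C'\in\CC\}$. We first build the family that replaces the sets meeting few cliques.

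\begin{lemma}\label{lem:sat}
In $O^*(2^k\beta^3)$ time one can compute a family $\CC\subseteq\LL$ of size $O^*(\beta)$ that contains $\emptyset$ and every $\cl(\{v\})$, and such that $\CC^+\setminus\CC$ has no $h$ pairwise anticomplete members.
\end{lemma}
\begin{proof}
Start with the required members. While $\CC^+\setminus\CC$ has $h$ pairwise anticomplete members, add all $h$ of them to $\CC$. They meet disjoint sets of cliques, so one of them meets at most $k/h$ cliques. By Lemma~\ref{lem:closed} there are at most $\beta$ such closed sets. Hence there are at most $\beta$ rounds, and $|\CC|\le n+1+h\beta$.

In each round we compute, for $j=1,\dots,h$, the closures of all unions of $j$ pairwise anticomplete members of $\CC^+\setminus\CC$, with one witness each. Each step tests every closed set against every member of $\CC^+$. So a round takes $O^*(2^k|\CC|^2)$ time.
\end{proof}

The dynamic programming uses the standard finiteness property of CMSO.

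\begin{proposition}[\cite{Cou}]\label{pro:types}
Fix a CMSO formula $\psi$ and an integer $b$. Graphs with a marked vertex subset and an ordered boundary of at most $b$ vertices can be divided into finitely many \emph{types} with the following properties. The type determines whether $\psi$ holds. It also determines the type obtained by removing a vertex from the boundary, or by adding a new boundary vertex with a given mark and given neighbors in the boundary. The types of two graphs determine the type obtained by gluing them along identical boundaries.
\end{proposition}

Having treewidth at most $t$ is expressible in CMSO by finitely many forbidden minors~\cite{LA}. Let $\psi$ be the conjunction of this property and $\phi$, and let $b=h(t+1)+1$.

A \emph{partial solution} is a triple $(Z,B,X)$, where $Z,B\subseteq V$ are disjoint, $|B|\le b$, and $X\subseteq Z\cup B$. Its \emph{signature} consists of $\cl(Z)$, $B$, $X\cap B$, $|X|$, and the type of $(G[Z\cup B],X)$ with boundary $B$, ordered by a fixed order of $V$. Starting from $(\emptyset,\emptyset,\emptyset)$, we \emph{derive} partial solutions by three operations.
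\begin{description}
\item[Introduce.] If $|B|<b$, add a vertex of $Z^\perp\setminus B$ to $B$, and optionally to $X$.
\item[Forget.] Move a vertex from $B$ to $Z$.
\item[Join.] From $(Z,B,X)$ and $(Z',B,X')$ with $Z\perp Z'$, $X\cap B=X'\cap B$, and $\cl(Z')\in\CC$, form $(Z\cup Z',B,X\cup X')$.
\end{description}
The signatures of the arguments determine whether an operation applies. By Proposition~\ref{pro:types}, they also determine the signature of the result. There are $O^*(2^k)$ signatures, and only $O^*(\beta)$ of them can be the second argument of a join. So all derivable signatures can be computed in $O^*(2^k\beta)$ time.

Every derivable signature with $B=\emptyset$ whose type satisfies $\psi$ comes from a feasible solution. The next lemma gives the converse. Its proof uses the spare room in the boundary to avoid the few joins that are not allowed.

\begin{lemma}\label{lem:complete}
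If $X\subseteq F\subseteq V$ and $G[F]$ has treewidth at most $t$, then $(F,\emptyset,X)$ is derivable.
\end{lemma}
\begin{proof}
For $Z\subseteq F$ write $\partial Z=N(Z)\cap F$. Call $Z$ \emph{reachable} if $(Z,\partial Z,X\cap(Z\cup\partial Z))$ is derivable. The empty set is reachable, and we have two rules.
\begin{enumerate}
\item[(i)] If $Z$ is reachable, $v\in F\setminus Z$, and $|\partial(Z\cup\{v\})|<b$, then $Z\cup\{v\}$ is reachable.
\item[(ii)] If $Z$ and $Z'$ are reachable, $Z\perp Z'$, $\cl(Z')\in\CC$, and $|\partial(Z\cup Z')|\le b$, then $Z\cup Z'$ is reachable.
\end{enumerate}
For (i), introduce vertices until the boundary is $\partial(Z\cup\{v\})\cup\{v\}$, and forget $v$. For (ii), enlarge both boundaries to $\partial(Z\cup Z')$, and join.

Take a nice tree decomposition of $G[F]$ of width at most $t$, with empty bags at the root and the leaves. For a node $x$, let $F_x$ be the set of vertices that occur below $x$ but not in its bag. Then $|\partial F_x|\le t+1$, and the sets of incomparable nodes are anticomplete. A leaf has $F_x=\emptyset$. A node with one child adds at most one vertex to the set of the child. A node with two children has the union of their sets.

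Call $x$ \emph{light} if $\cl(F_y)\in\CC$ for every node $y$ in its subtree, and \emph{heavy} otherwise. By rules (i) and (ii), the sets of light nodes are reachable. A heavy node without heavy children has $\cl(F_x)\in\CC^+\setminus\CC$, and such nodes are pairwise incomparable. By Lemma~\ref{lem:sat} there are fewer than $h$ of them. Let $\ell(x)$ be their number in the subtree of $x$ if $x$ is heavy, and let $\ell(x)=1$ if $x$ is light.

We prove the following by induction on $x$: if $Z$ is reachable, $Z\perp F_x$, and $|\partial Z|+\ell(x)(t+1)<b$, then $Z\cup F_x$ is reachable. Note that these assumptions imply $|\partial(Z\cup F_x)|<b$.

If $x$ is light, use (ii). If $x$ is heavy with one child, apply the induction hypothesis to the child and then, if needed, use (i). Otherwise $x$ has children $y$ and $y'$, named so that $y'$ is light if either is. By induction $Z\cup F_y$ is reachable. If $y'$ is light, use (ii). If both children are heavy, then $\ell(y')\le\ell(x)-1$ and $|\partial(Z\cup F_y)|\le|\partial Z|+t+1$. So the induction hypothesis applies to $y'$ and $Z\cup F_y$.

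Taking $Z=\emptyset$ and the root as $x$ proves the lemma.
\end{proof}

The algorithm returns the largest $|X|$ in a derivable signature with $B=\emptyset$ whose type satisfies $\psi$. It does not need to know $k$, and its running time is $O^*(2^{(1+3H(1/h))k})$. Choosing $h$ large enough proves Theorem~\ref{thm:cmso}.

\section{Lower Bound}\label{sec:lower}
We reduce CNF-SAT to treewidth with one clique per variable. The main step forces an optimal triangulation to bisect the cover.

\begin{lemma}\label{lem:bisect}
Let $h\ge2$. Let $c_T$ be nonnegative integers indexed by the nonempty sets $T\subseteq\{1,\dots,2h\}$. Put $s=\sum_Tc_T$ and $f(a)=\sum_{T\subseteq a}c_T$. From the nonzero $c_T$ one can construct, in time polynomial in $h+s$, a graph with an edge clique cover of size $2h+1$ whose treewidth is
\[
(s+1)(h^2+2h)+s-1-\max_{|a|=h-1}f(a).
\]
\end{lemma}
\begin{proof}
Each vertex carries a subset of $\{0,\dots,2h\}$, and two vertices are adjacent if their subsets intersect. The $2h+1$ elements thus define an edge clique cover. Create $s+1$ vertices for every two-element subset. Create $c_T$ further vertices for every set $T\cup\{0\}$.

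Given a triangulation, take a lowest node with more than $h$ leaves in the tree of Lemma~\ref{lem:tree}. It divides the elements into three parts of size at most $h$. The vertices whose subsets meet two parts form a clique of the triangulation. The parts separate at least $h^2+2h$ pairs of elements, with equality only for the sizes $h,h,1$.

If they separate more pairs, the clique has more than $(s+1)(h^2+2h)+s$ vertices. Otherwise it has $(s+1)(h^2+2h)+s-f(a)$ vertices, where $a\cup\{0\}$ is the part containing $0$. Here $|a|=h-1$ or $a=\emptyset$. This proves the lower bound.

Conversely, let $|a|=h-1$, and order the elements so that $a\cup\{0\}$ comes first. Let bag $j$ contain the vertices that have an element at a position at most $j$ and an element at a position at least $j$. This is a path decomposition. Bag $h+1$ has $(s+1)(h^2+2h)+s-f(a)$ vertices. Every other bag contains the vertices of at most $h^2+2h-1$ pairs and at most $s$ further vertices, so it is smaller.
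\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a small $\eta>0$ and let $w=\lceil\log_2(m+1)/\eta\rceil$. Following Schuler~\cite{Sch}, branch on any clause with more than $w$ literals: either shorten it to its first $w$ literals, or set these literals to false. On each path the first choice occurs at most $m$ times and the second at most $N/w$ times. This gives at most $(m+1)^{N/w}\le2^{\eta N}$ formulas of width at most $w$. One of them is satisfiable if and only if the input is.

Consider one such formula. Make its number of variables even by adding an unused variable if necessary. If it is satisfiable, then after negating a suitable prefix of the variables it has a solution with exactly half of them true. We try all prefixes. After adding two more unused variables, there are $2h\le N+3$ variables, and it suffices to look for a solution with exactly $h-1$ true variables.

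The number of satisfied clauses is a multilinear polynomial of degree at most $w$. Its nonconstant coefficients have absolute value at most $m$. For every nonempty $T$ with $|T|\le w$, let $c_T$ be $m$ plus the coefficient of $\prod_{i\in T}x_i$. Let all other $c_T$ be zero. On assignments with $h-1$ true variables, $f$ differs from the number of satisfied clauses by a known constant. So one treewidth computation on the graph of Lemma~\ref{lem:bisect} decides whether the required solution exists.

The graph has a given cover of size at most $N+4$, and
\[
s\le2m\sum_{j\le w}\binom{2h}{j}\le2m\,\eta^{-w}(1+\eta)^{2h}=(1+\eta)^Nm^{O(1)}.
\]
The total time is $2^{\eta N}(2-\varepsilon)^N(1+\eta)^{cN}(Nm)^{O(1)}$, where $c$ depends only on the assumed algorithm. For small $\eta$ the base is less than $2$.
\end{proof}

\section{Conclusion}\label{sec:con}
We showed that the tight bound $3^{\ecc}$ on the number of potential maximal cliques does not determine the complexity of treewidth, minimum fill-in, or the induced subgraph problems, even when no cover is known.

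The main remaining question is whether treewidth can be computed in $O^*(2^{\ecc})$ time from the graph alone. By Theorem~\ref{thm:lower} this would be conditionally optimal, and by Lemma~\ref{lem:reduce} it suffices to compute the product $\mathcal A*\mathcal B$ in that time. Our frames recover only the cliques in the gap of one pair, and we do not know how to merge different frames. It is also open whether Theorem~\ref{thm:main} can be derandomized or extended to weighted minimum fill-in, and whether $\varepsilon$ can be removed from Theorem~\ref{thm:cmso}.

\begin{thebibliography}{99}
\bibitem{BS} A.~Berry, A.~Sigayret. Representing a concept lattice by a graph. \emph{Discrete Appl. Math.} 144, 2004.
\bibitem{BHKK} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, M.~Koivisto. Fourier meets M\"obius: fast subset convolution. \emph{STOC}, 2007.
\bibitem{Zeta} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, M.~Koivisto, J.~Nederlof, P.~Parviainen. Fast zeta transforms for lattices with few irreducibles. \emph{ACM Trans. Algorithms} 12, 2016.
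\bibitem{BT} V.~Bouchitt\'e, I.~Todinca. Treewidth and minimum fill-in: grouping the minimal separators. \emph{SIAM J. Comput.} 31, 2001.
\bibitem{BTV} B.-M.~Bui-Xuan, J.~A.~Telle, M.~Vatshelle. Boolean-width of graphs. \emph{Theoret. Comput. Sci.} 412, 2011.
\bibitem{Cou} B.~Courcelle. The monadic second-order logic of graphs I: recognizable sets of finite graphs. \emph{Inform. and Comput.} 85, 1990.
\bibitem{CDL} M.~Cygan, H.~Dell, D.~Lokshtanov, D.~Marx, J.~Nederlof, Y.~Okamoto, R.~Paturi, S.~Saurabh, M.~Wahlstr\"om. On problems as hard as CNF-SAT. \emph{ACM Trans. Algorithms} 12, 2016.
\bibitem{CPP} M.~Cygan, M.~Pilipczuk, M.~Pilipczuk. Known algorithms for edge clique cover are probably optimal. \emph{SIAM J. Comput.} 45, 2016.
\bibitem{FKTV} F.~V.~Fomin, D.~Kratsch, I.~Todinca, Y.~Villanger. Exact algorithms for treewidth and minimum fill-in. \emph{SIAM J. Comput.} 38, 2008.
\bibitem{FTV} F.~V.~Fomin, I.~Todinca, Y.~Villanger. Large induced subgraphs via triangulations and CMSO. \emph{SIAM J. Comput.} 44, 2015.
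\bibitem{Gas} S.~Gaspers. A refutation of \#ETH via Ring CSPs, and its algorithmic consequences. arXiv:2612.34699, 2026.
\bibitem{GG} M.~C.~Golumbic, C.~F.~Goss. Perfect elimination and chordal bipartite graphs. \emph{J. Graph Theory} 2, 1978.
\bibitem{GGHN} J.~Gramm, J.~Guo, F.~H\"uffner, R.~Niedermeier. Data reduction and exact algorithms for clique cover. \emph{ACM J. Exp. Algorithmics} 13, 2008.
\bibitem{HW} D.~J.~Harvey, D.~R.~Wood. Treewidth of the line graph of a complete graph. \emph{J. Graph Theory} 79, 2015.
\bibitem{Kor} T.~Korhonen. Finding optimal triangulations parameterized by edge clique cover. \emph{Algorithmica} 84, 2022. arXiv:1912.10989.
\bibitem{LA} J.~Lagergren, S.~Arnborg. Finding minimal forbidden minors using a finite congruence. \emph{ICALP}, 1991.
\bibitem{SH} MIT Hardness Group, J.~Brunner, E.~D.~Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
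\bibitem{Sch} R.~Schuler. An algorithm for the satisfiability problem of formulas in conjunctive normal form. \emph{J. Algorithms} 54, 2005.
\bibitem{Zwick} U.~Zwick. All pairs shortest paths using bridging sets and rectangular matrix multiplication. \emph{J. ACM} 49, 2002.
\end{thebibliography}

\end{document}
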